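# A short proof of uniform signal recovery from noisy functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörmann and Jammoul proved that principal components recover discretely observed noisy curves uniformly, for a fixed or diverging number of factors. We derive both of their theorems, with better rates, from a three-term matrix identity and a two-line Gaussian maximal inequality. The proof does not estimate factors, loadings or eigenspaces. We also show how their growth condition on the number of sampling points must be read.

## 1. Introduction

### 1.1 The theorem

We observe the $p\times T$ matrix $Y=X+U$. Here $X_{jt}=X_t(s_j)$ is the value of a random curve $X_t$ at $s_j\in[0,1]$, and $U$ is noise. Let the columns of $W\in\mathbb R^{T\times L}$ be orthonormal eigenvectors of $T^{-1}Y^\top Y$ for its $L$ largest eigenvalues $\hat\gamma_1\ge\dots\ge\hat\gamma_L$. Put

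$$\hat X=YWW^\top,\qquad \Delta_t=\max_{j\le p}|\hat X_{jt}-X_{jt}|,\qquad \kappa=p/\hat\gamma_L .$$

We write $x_t,y_t,u_t$ for the columns of $X,Y,U$, and $x^j,y^j,u^j$ for their rows, viewed as column vectors. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm.

The assumptions of Hörmann and Jammoul [1] are as follows. As there, $p$ and $L$ may depend on $T$, and the moment bounds do not.

* **(A1)** The $u_t$ are i.i.d. centred Gaussian vectors, independent of the curves, with covariance $\Gamma=(\gamma^u(i-j))_{i,j}$ and $\sum_h|\gamma^u(h)|\le C_u$.
* **(A2)** The sequence $(X_t)$ is centred and $L^4$-$m$-approximable; we use only that this makes it stationary and ergodic. The curves lie in an $L$-dimensional space and have a continuous covariance kernel. Moreover, $\sup_sEX_1(s)^4\le C_X$ and $E\sup_sX_1(s)^2<\infty$.
* **(A3)** The eigenfunctions $\varphi_\ell$ of this kernel satisfy $\max_{k,\ell\le L}|p^{-1}\sum_j\varphi_k(s_j)\varphi_\ell(s_j)|=O(1)$.

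Let $\lambda_1\ge\dots\ge\lambda_L>0$ be the eigenvalues of the kernel. The normalised scores $f_t\in\mathbb R^L$ are given by the Karhunen–Loève expansion

$$X_t(s)=\sum_{\ell\le L}\sqrt{\lambda_\ell}\,\varphi_\ell(s)f_{t\ell},\qquad Ef_tf_t^\top=I_L. \tag{1}$$

Set $\varepsilon_T=T^{-1/4}+T^{1/4}/\sqrt p$.

**Theorem 1** ([1, Theorems 1 and 2]). *Assume (A1)–(A3), and let $p\to\infty$ subexponentially, in the sense that $\log p=O(\sqrt T)$.*

*(a) If $L$ is fixed and $\kappa=O_P(1)$, then for any $t\le T$,*
$$\Delta_t=O_P(\varepsilon_T),\qquad \max_{t\le T}\Delta_t=O_P\Big(\varepsilon_T\max_{t\le T}\|f_t\|\Big).$$

*(b) Let $L\to\infty$ subpolynomially. Suppose that $\lambda_\ell\ge\rho\ell^{-\nu}$ for $\ell\le L$ and that $\kappa=O_P(L^\beta)$, where $\rho,\nu,\beta>0$. Then for any $t\le T$,*
$$\Delta_t=O_P\big(L^{2\beta+5/2+\nu/2}\varepsilon_T\big).$$
*If also $E\|X_1\|_{L^2}^q<\infty$ for some $q>4$, then for $0<q'<q$,*
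$$\max_{t\le T}\Delta_t=o_P\big(L^{2\beta+5/2+\nu}\,T^{1/q'}\varepsilon_T\big).$$

The word "subexponential" is not defined in [1]. The proof there absorbs a term $\sqrt{\log(pL)/T}$, from Lemma 5 of that paper, into $\varepsilon_T$. This requires $\log p=O(\sqrt T)$, which includes every $p=\exp(T^{o(1)})$. Section 5 shows that the stated rates are false under the wider reading $\log p=o(T)$. Our own bounds hold for every $p$.

### 1.2 Earlier work

The proof in [1] follows Fan, Liao and Mincheva [2]. It aligns the estimated and true factors by a random matrix $H$, bounds the errors in factors and loadings separately, and shows that $H$ is almost orthogonal. It takes ten lemmas and uses Isserlis' formula and a central limit theorem for dependent Hilbert–Schmidt operators.

Bai and Ng [3] simplified the mean-square and pointwise theory for fixed $L$, still working with rotation matrices. For fixed $L$ and Gaussian noise, Barigozzi and Cho [4] obtained the uniform rate $(\sqrt{\log p/T}+p^{-1/2})\log T$ under their own factor model assumptions.

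The sharpest result we know in the functional setting is due to Ofner and Hörmann [5, Corollary 1]. For a single curve they obtain the rate $(L/\lambda_L)\sqrt{1/p+\log p/T}$. They allow non-Gaussian noise, but assume strong mixing, exponential-type tails, bounded eigenfunctions and a Lipschitz covariance. Their result therefore does not contain Theorem 1.

For noise with independent entries, entrywise bounds on the truncated singular value decomposition have been proved by leave-one-out arguments [6] and by contour expansions [7].

### 1.3 What is new

Our contribution is a short proof of the following finite-sample bound, which implies Theorem 1. Define

$$m_t=1+\max_{j\le p}|X_{jt}|,\qquad m=\Big(\frac1T\sum_{t\le T}m_t^2\Big)^{1/2},\qquad r_n=\sqrt{\frac{\log(ep)}T}+\sqrt{\frac{\log(en)}p}.$$

**Theorem 2.** *Let $X$ be any random matrix of rank at most $L$. Let $U$ be independent of $X$, with i.i.d. $N(0,\Gamma)$ columns and $\|\Gamma\|\le1$. For each nonempty $S\subseteq\{1,\dots,T\}$ there is a random variable $Z\ge1$ with $EZ^2\le57$ such that, whenever $\hat\gamma_L>0$,*

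$$\Delta_t\le22\,Z^3\,\kappa\,m(m+m_t)\,r_{|S|}\qquad\text{for all }t\in S.$$

There is no condition on the temporal dependence of the signal, on its eigenfunctions, or on the growth of $L$ and $p$.

The idea is to express both $\hat X$ and $X$ through the singular vectors of the *observed* matrix. Comparing them then reduces to comparing the inverses of two $L\times L$ matrices.

The ingredients are classical: Wedderburn's rank-reduction identity (see [8]), the exponential-moment bound for maxima [9, §2.5], and nets [10, Ch. 4]. We prove the first two where they are used. For nets we need only the volume bound: every subset of the unit ball of $\mathbb R^d$ contains an $\eta$-net with at most $(1+2/\eta)^d$ points.

## 2. A deterministic inequality

**Lemma 3.** *Let $Y=X+U$ be real matrices with $\operatorname{rank}X\le L$. Suppose that $\sigma=\sqrt{T\hat\gamma_L}$, the $L$-th singular value of $Y$, is positive. Then for all $j,t$,*

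$$\sigma^2|\hat X_{jt}-X_{jt}|\le\|Yu^j\|\,\|y_t\|+\|x^j\|\,\|Y^\top u_t\|+2\|U\|\,\|x^j\|\,\|x_t\|+4\|U\|^2|X_{jt}|. \tag{2}$$

*Proof.* Let $\Sigma$ be the diagonal matrix of the $L$ largest singular values of $Y$, and let $V$ hold the corresponding left singular vectors. Thus $YW=V\Sigma$ and $Y^\top V=W\Sigma$. Put $G=W\Sigma^{-1}V^\top$. Then $\hat X=YGY$, so

$$\hat X-X=UGY+XGU+(XGX-X).$$

Since $G^\top=V\Sigma^{-2}V^\top Y$ and $G=W\Sigma^{-2}W^\top Y^\top$, we have

$$\|G^\top u^j\|\le\sigma^{-2}\|Yu^j\|,\qquad\|Gu_t\|\le\sigma^{-2}\|Y^\top u_t\|.$$

By Cauchy–Schwarz, $UGY$ and $XGU$ contribute the first two terms of (2). It remains to bound $\sigma^2|(XGX-X)_{jt}|$ by the last two.

This quantity is at most $\sigma\|x^j\|\|x_t\|+\sigma^2|X_{jt}|$, which suffices if $\sigma\le2\|U\|$.

If $\sigma>2\|U\|$, then $K=V^\top XW=\Sigma-V^\top UW$ is invertible, with $\|K^{-1}\|\le2/\sigma$. Hence $XW$ has rank $L$, and its columns span the column space of $X$. So $X=XWM$ for some matrix $M$. Multiplying by $V^\top$ gives $M=K^{-1}V^\top X$, which yields Wedderburn's identity $X=XWK^{-1}V^\top X$. Therefore

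$$XGX-X=XW(\Sigma^{-1}-K^{-1})V^\top X.$$

Finally, $\|\Sigma^{-1}-K^{-1}\|=\|\Sigma^{-1}(K-\Sigma)K^{-1}\|\le2\|U\|/\sigma^2$, which gives the third term of (2). ∎

No singular vector appears on the right of (2), so the dependence of $V$ and $W$ on the noise plays no further role.

## 3. Proof of Theorem 2

**Lemma 4.** *Let $g_1,\dots,g_n$ be centred Gaussian vectors, with arbitrary dependence between them. Suppose each covariance matrix has trace at most $\theta$ and norm at most $\tau$, where $\tau>0$. Then*
$$E\max_i\|g_i\|^2\le2\theta+4\tau\log n.$$

*Proof.* If $\mu_k$ are the covariance eigenvalues of $g_i$, then $Ee^{\|g_i\|^2/(4\tau)}=\prod_k(1-\mu_k/(2\tau))^{-1/2}\le e^{\theta/(2\tau)}$, because $(1-x)^{-1/2}\le e^x$ on $[0,\frac12]$. By Jensen's inequality, $\exp(E\max_i\|g_i\|^2/(4\tau))\le ne^{\theta/(2\tau)}$. ∎

*Proof of Theorem 2.* Condition on $X$. By the definitions of $m_t$ and $m$,

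$$\|x_t\|\le(m_t-1)\sqrt p,\qquad\|x^j\|\le m\sqrt T,\qquad\|X\|_F^2\le m^2pT.$$

Put

$$a=\sqrt{\log(ep)/T},\qquad b=\sqrt{\log(e|S|)/p},\qquad r=a+b,\qquad\delta=\sqrt{1/p+1/T}.$$

Then $\delta\le\min(r,2)$. Since $\log(en)\le n$, we have $ab\le1$, and so $ab\le\sqrt{ab}\le r$. Consequently $(a+\delta)(1+b)\le4r$.

Let $Z$ be the smallest number $\ge1$ such that, for all $j\le p$ and $t\in S$,

$$\begin{aligned}
\|u_t\|&\le Z\sqrt p\,(1+b),&\qquad\|X^\top u_t\|&\le Zmp\sqrt T\,b,\\
\|u^j\|&\le Z\sqrt T\,(1+a),&\qquad\|Xu^j\|&\le ZmT\sqrt p\,a,
\end{aligned}
\qquad\quad\|U\|\le Z\sqrt{pT}\,\delta .$$

We have $u_t\sim N(0,\Gamma)$ and $u^j\sim N(0,\Gamma_{jj}I_T)$. Lemma 4 therefore gives the following table. In the last row, $\xi$ and $\zeta$ range over $\frac14$-nets of the unit spheres of $\mathbb R^p$ and $\mathbb R^T$.

| Family | $n$ | $\theta$ | $\tau$ | Bound on $E\max_i\Vert g_i\Vert^2$ |
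|---|---|---|---|---|
| $u_t$, $t\in S$ | $\vert S\vert$ | $p$ | $1$ | $4p(1+b)^2$ |
| $u^j$, $j\le p$ | $p$ | $T$ | $1$ | $4T(1+a)^2$ |
| $X^\top u_t$, $t\in S$ | $\vert S\vert$ | $m^2pT$ | $m^2pT$ | $4m^2p^2Tb^2$ |
| $Xu^j$, $j\le p$ | $p$ | $m^2pT$ | $m^2pT$ | $4m^2T^2pa^2$ |
| $\xi^\top U\zeta$ | $\le9^{p+T}$ | $1$ | $1$ | $10\,pT\delta^2$ |

Replacing two unit vectors by their nearest net points changes $\xi^\top U\zeta$ by at most $\|U\|/2$. Thus $\|U\|\le2\max|\xi^\top U\zeta|$ over the nets. Bounding the maximum that defines $Z^2$ by a sum gives $EZ^2\le1+4\cdot4+40=57$.

By the triangle inequality, and since $m,m_t,Z\ge1$ and $\delta\le2$,

$$\begin{aligned}
\|y_t\|&\le\|x_t\|+\|u_t\|\le Zm_t\sqrt p\,(1+b),\\
\|Yu^j\|&\le\|Xu^j\|+\|U\|\|u^j\|\le3Z^2mT\sqrt p\,(a+\delta),\\
\|Y^\top u_t\|&\le\|X^\top u_t\|+\|U\|\|u_t\|\le3Z^2mp\sqrt T\,(b+\delta).
\end{aligned}$$

The four terms of (2) are therefore at most $Z^3pTr$ times

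$$12mm_t,\qquad6m^2,\qquad2mm_t,\qquad8m_t,$$

respectively. These four numbers sum to at most $22m(m+m_t)$, and $pT/\sigma^2=\kappa$. ∎

## 4. Proof of Theorem 1

The norm of the symmetric matrix $\Gamma$ is at most its largest absolute row sum, which is at most $C_u$. Dividing the data by $\sqrt{C_u}$ changes only constants, so we may assume $\|\Gamma\|\le1$. Also $\operatorname{rank}X\le L$, and the hypothesis on $\kappa$ gives $P(\hat\gamma_L>0)\to1$.

By (1) and Cauchy–Schwarz, $|X_{jt}|\le(EX_{jt}^2)^{1/2}\|f_t\|$. Hence

$$m_t\le1+C_X^{1/4}\|f_t\|.$$

Since $E\|f_t\|^2=L$, Markov's inequality shows that $m_t$ and $m$ are $O_P(\sqrt L)$. Apply Theorem 2 with $S=\{t\}$, and then with $S=\{1,\dots,T\}$, using $m\le\max_tm_t$. For arbitrary $p$ and $L$ this gives

$$\Delta_t=O_P(\kappa Lr_1),\qquad\max_t\Delta_t=O_P\Big(\kappa\sqrt L\,\big(1+\max_t\|f_t\|\big)\,r_T\Big). \tag{3}$$

If $\log p=O(\sqrt T)$, then $r_1\le r_T=O(\varepsilon_T)$.

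**(a)** The ergodic theorem gives $\max_t\|f_t\|^2\ge T^{-1}\sum_t\|f_t\|^2\to L\ge1$. So the summand $1$ in (3) can be dropped, and both claims follow.

**(b)** The first bound in (3) gives

$$\Delta_t=O_P(L^{\beta+1}\varepsilon_T).$$

For the second, note that $\|f_t\|\le\lambda_L^{-1/2}\|X_t\|_{L^2}$ and $E\max_t\|X_t\|_{L^2}^q\le TE\|X_1\|_{L^2}^q$. Thus $\max_t\|f_t\|=O_P(L^{\nu/2}T^{1/q})$, and

$$\max_t\Delta_t=O_P\big(L^{\beta+1/2+\nu/2}\,T^{1/q}\varepsilon_T\big).$$

Both powers of $L$ are smaller than those claimed, and $T^{1/q}=o(T^{1/q'})$. ∎

**Remarks.**

1. The proof did not use (A3), the growth restriction on $L$, or any quantitative weak dependence.
2. It also did not use the bound on $E\sup_sX_1(s)^2$. That bound makes $m$ and $m_t$ both $O_P(1)$, which removes the factors $L$ and $\sqrt L$ from (3). In particular, under (A1) and (A2),
$$\Delta_t=O_P\bigg(\frac p{\hat\gamma_L}\Big(\sqrt{\frac{\log(ep)}T}+\frac1{\sqrt p}\Big)\bigg).$$
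3. If $\kappa=O_P(1)$, each curve is therefore recovered consistently whenever $p\to\infty$ and $\log p=o(T)$. The condition $\sqrt T/p\to0$ in [1] is not needed.

## 5. The growth condition on $p$

This section is not part of the proof. It shows that the term $\sqrt{\log p/T}$ cannot be removed, which justifies our reading of "subexponential".

**Proposition 5.** *Let $L$ be fixed or $L=\lceil\log T\rceil$, and let $\sqrt T\le\log p\le T$. Take i.i.d. $N(0,1)$ noise entries, the grid $s_j=(j-\frac12)/p$, and*

$$X_t(s)=\sum_{\ell\le L}\ell^{-2}f_{t\ell}\,\sqrt2\cos(\pi\ell s),$$

*where the $f_{t\ell}$ are i.i.d. uniform signs, independent of the noise. Then (A1)–(A3) hold, $\lambda_\ell=\ell^{-4}$, $\kappa=O_P(L^4)$, and*

$$P\Big(\Delta_1\ge\tfrac18\sqrt{\log p/T}\Big)\to1.$$

*Proof.* The curves are i.i.d. and bounded by $3$. The vectors $(\sqrt2\cos(\pi\ell s_j))_{j\le p}$, $1\le\ell<p$, are orthogonal with squared norm $p$. This gives (A1)–(A3), and also $\|x_1\|_\infty\ge\|x_1\|/\sqrt p\ge1$.

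Since $E\|T^{-1}\sum_tf_tf_t^\top-I_L\|_F^2\le L^2/T$, the $L$-th singular value of $X$ is at least $(1-o_P(1))L^{-2}\sqrt{pT}$. That of $Y$ differs from it by at most $\|U\|=O_P(\sqrt p)$. Hence $\kappa=O_P(L^4)$.

For the lower bound we use a net argument familiar from the theory of random polytopes. Put $h=\sqrt{\log p}$. The exponential moment in the proof of Lemma 4 gives

$$P\big(\max_j\|u^j\|>3\sqrt T\big)\le pe^{T/2-9T/4}\to0.$$

So $\max_j\|y^j\|\le6\sqrt T$ with probability tending to one.

Let $\mathcal N$ be a $1/T$-net of the unit ball of $\mathbb R^T$ with at most $(3T)^T$ points. Fix $w\in\mathcal N$ and condition on $X$. The entries of $Yw-x_1$ are independent normal variables with variance $\|w\|^2$. Whatever its mean, each has modulus at least $h\|w\|$ with probability at least $P(N(0,1)\ge h)$, and this exceeds $p^{-2/3}$ for large $T$. Therefore, outside an event of probability at most $(3T)^Te^{-p^{1/3}}\to0$,

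$$d(w):=\|Yw-x_1\|_\infty\ge h\|w\|\qquad\text{for all }w\in\mathcal N.$$

When both bounds hold, every $w\in\mathcal N$ satisfies

$$1\le\|x_1\|_\infty\le d(w)+6\sqrt T\,\|w\|\le7\,d(w)\sqrt T/h,$$

where we used $h\le\sqrt T$. Now $\Delta_1=d(\hat w)$, where $\hat w$ is the first column of $WW^\top$ and lies in the unit ball. Moving $\hat w$ to the nearest net point changes $d$ by at most $6/\sqrt T$. Thus $\Delta_1\ge(h/7-6)/\sqrt T\ge h/(8\sqrt T)$ for large $T$. ∎

In this range $\varepsilon_T\le2T^{-1/4}$. Passing to a subsequence, we see that among sequences with $\log p=o(T)$, the condition $\log p=O(\sqrt T)$ is necessary as well as sufficient for Theorem 1(a).

For a concrete case, take $p=\lceil\exp(T^{3/4})\rceil$. The error is then at least of order $T^{-1/8}$. This violates all four rates of Theorem 1, the last with $q'$ large, which is allowed because the curves are bounded.

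## References

1. S. Hörmann and F. Jammoul. Consistently recovering the signal from noisy functional data. *J. Multivariate Anal.* 189 (2022). arXiv:2012.05051.
2. J. Fan, Y. Liao and M. Mincheva. Large covariance estimation by thresholding principal orthogonal complements. *J. R. Stat. Soc. B* 75 (2013), 603–680.
3. J. Bai and S. Ng. Simpler proofs for approximate factor models of large dimensions. arXiv:2008.00254.
4. M. Barigozzi and H. Cho. Consistent estimation of high-dimensional factor models when the factor number is over-estimated. *Electron. J. Stat.* 14 (2020). arXiv:1811.00306.
5. M. Ofner and S. Hörmann. Covariate-informed reconstruction of partially observed functional data via factor models. arXiv:2305.13152.
6. E. Abbe, J. Fan, K. Wang and Y. Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. *Ann. Statist.* 48 (2020), 1452–1474.
7. B. Tran and V. Vu. Fast exact recovery of noisy matrix from few entries: the infinity norm approach. arXiv:2501.19224.
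8. M. T. Chu, R. E. Funderlic and G. H. Golub. A rank-one reduction formula and its applications to matrix factorizations. *SIAM Review* 37 (1995), 512–530.
9. S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.
10. R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
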